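\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title{Special Ulrich bundles on geometrically ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a geometrically ruled surface of invariant $e\ge 0$ carries a special rank-two Ulrich bundle for every polarization. When $e<0$, we prove the same for every non-special polarization and, on each surface, for all but finitely many numerical classes of polarizations. We also give an explicit sufficient condition, of the order of the square root of the genus of the base curve.
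\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface with a very ample divisor $H$. A vector bundle $E$ on $X$ is an \emph{Ulrich bundle} if $E(-H)$ and $E(-2H)$ have no cohomology. It is \emph{special} if, in addition, it has rank two and determinant $\OO_X(K_X+3H)$.

The notion comes from commutative algebra \cite{Ul}. Eisenbud, Schreyer and Weyman \cite{ES} showed that a special Ulrich bundle expresses the Cayley--Chow form of $X$ as a linear pfaffian, and they asked which varieties carry Ulrich bundles and in which ranks. Anghel \cite{An} has recently found polarized surfaces that carry none.

We consider a geometrically ruled surface of invariant $e$ over a curve of genus $g$, with $H\equiv\alpha C_0+\beta F$, and we put $b=\beta-\alpha e/2$. For $e>0$, Aprodu, Costa and Mir\'o-Roig \cite{ACM} constructed special Ulrich bundles when $\alpha\le 2$ or
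\begin{equation}\label{old}
2b>\max\{1,\alpha-3\}\,(g-1).
\end{equation}
Casnati \cite{Ca} treated the cases $(\alpha-1)e=0$ and $g=1$, and asked whether an Ulrich bundle of rank at most two always exists. These four authors and Teixidor i Bigas \cite{ACCMT} then studied negative $e$. They related Ulrich line bundles to theta divisors of symmetric powers, obtained such line bundles on general surfaces subject to a parity condition, and constructed rank-two bundles under numerical conditions on $\beta$.

We remove the hypothesis (\ref{old}) altogether for $e\ge0$. On an arbitrary geometrically ruled surface, with no generality assumption, we prove that a special Ulrich bundle exists as soon as
\[
b>g-1,\qquad\text{or}\qquad b(3b-4)\ge 2g,\qquad\text{or}\qquad H^2\ge c(X),
\]
where $c(X)$ depends only on $X$ (Theorem \ref{thm:main}). The first condition holds whenever $h^1(\OO_X(H))=0$. The second holds for $b\ge\sqrt g+1$, whatever $\alpha$ is. The third leaves out only finitely many numerical classes on each surface. We do not decide the remaining classes, see Remark \ref{rmk:open}.

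\medskip

In Section \ref{sec:line} we estimate the number of sections of a general line bundle when $e<0$. In Section \ref{sec:bal} we study how the cohomology of a general rank-two bundle changes when $c_2$ increases by one. Removing sections in this way is a familiar method, used by Walter \cite{Wa} and by Coskun and Huizenga \cite{CoHu}, and extensions of the shape we use appear in \cite{Ca} for $e=0$. The additional point here is that $h^1$ decreases as well, unless a certain linear system has a fixed curve. In Section \ref{sec:rank2} we prove the existence results (Propositions \ref{prop:easy} and \ref{prop:explicit}, and Theorem \ref{thm:main}). The last of them uses $L^2$ sections along the leaves of the flat unitary foliation of $X$.

\medskip

\noindent
{\bf Notation.} The ruling is $\pi:X\to C$, the class of a fibre is $F$, and $C_0$ is a section of minimal self-intersection $-e$. An irreducible curve other than a fibre is called \emph{horizontal}. We write $H^i(D)$ for $H^i(\OO_X(D))$ and $d_+$ for $\max\{d,0\}$. Put $\xi=C_0+\frac e2F$. Then $\xi^2=0$, $\xi\cdot F=1$ and
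\[
K_X\equiv-2\xi+(2g-2)F,\qquad H\equiv\alpha\xi+bF,\qquad H^2=2\alpha b,
\]
so $2b$ is a positive integer. If $D\equiv(r-1)\xi+(g-1+t)F$ with $r\ge0$, then $H^i(D)=H^i(\pi_*\OO_X(D))$ and $\chi(D)=rt$. For $r\geq 1$ the bundle $\pi_*\OO_X(D)$ has rank $r$ and slope $g-1+t$. When $e<0$ it is a twisted symmetric power of a stable rank-two bundle, hence semistable, and so every effective divisor $x\xi+yF$ has $x,y\ge0$.

\section{Sections of line bundles}
\label{sec:line}

A general twist of a semistable bundle on a curve can have both $h^0$ and $h^1$ non-zero, as Raynaud showed \cite{Ra}. In this section we prove an auxiliary estimate which limits this phenomenon. As in \cite{Ra}, we work on the Jacobian. Put
\[
\psi(t)=\tfrac12\bigl(t+\sqrt{t^2+g/2}\,\bigr).
\]

\begin{prop}\label{prop:line}
Assume $e<0$, and let $D\equiv(r-1)\xi+(g-1+t)F$, with $r\ge0$, be general in its numerical class. Then $h^0(D)\le r\psi(t)$. Moreover, $h^1(D)=0$ if $t\ge g-1$, and $h^0(D)\le 2r/3$ if $g=2$ and $t=1/2$.
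\end{prop}

\begin{proof}
We may assume $r\ge1$. Let $W=\pi_*\OO_X(D)$. For $s\in t+\mathbb Z$ let $f(s)=h^0(W\otimes L)$, where $L$ is general of degree $s-t$. Then $m(s)=f(s)-f(s-1)$ is the rank of the subsheaf of $W\otimes L$ generated by its sections. It is non-decreasing, and it goes from $0$ to $r$. We claim that
\begin{equation}\label{rec}
2f(s)\le (g+s)\,m(s+1)-(g-s)\,m(s).
\end{equation}

Let $J=\Pic^{s-t}(C)$ and let $\mathcal P$ be the Poincar\'e bundle on $J\times C$ that is trivial on $J\times\{q_0\}$. Represent the derived direct image of $W\otimes\mathcal P$ on $J$ by a map of vector bundles $\varphi:E^0\to E^1$. By Grothendieck--Riemann--Roch, $c_1(E^1)-c_1(E^0)\equiv r\theta$. Let $Q$ and $Q'$ be the cokernels of $\varphi$ and of its transpose, modulo torsion. Their ranks are $f(s)-rs$ and $f(s)$. Since $\ker\varphi$ is the dual of $Q'$, the class $r\theta-c_1(Q)-c_1(Q')$ is effective. The degrees $c,c'$ of $Q,Q'$ on an Abel--Jacobi curve therefore satisfy $c+c'\le rg$.

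Take $M$ general of degree $s-t+1$ and define $j:C\to J$ by $j(q)=M(-q)$. Restriction to the diagonal of $C\times C$ gives an exact sequence
\[
H^0(W\otimes M)\otimes\OO_C\to W\otimes M\to (j^*\coker\varphi)(-q_0)\to H^1(W\otimes M)\otimes\OO_C\to0.
\]
Being a general translate, $j(C)$ lies in the locus where $Q$ is locally free, and it is not contained in the support of the torsion of $\coker\varphi$. Hence $(j^*Q)(-q_0)$ is an extension of a trivial bundle by a quotient of $W\otimes M$ of rank $r-m(s+1)$. Semistability gives
\[
c-(f(s)-rs)\ge (r-m(s+1))(g+s).
\]
The same argument for $W^*\otimes K_C\otimes\mathcal P^{-1}$ gives $c'-f(s)\ge m(s)(g-s)$. Adding the two inequalities proves (\ref{rec}).

The numbers $\nu_s=(m(s+1)-m(s))/r$ are non-negative, almost all zero, and have sum $1$. We have $f(s)=r\sum_{v<s}(s-v)\nu_v$. Since $f(s)=rs$ for $s\gg0$, it follows that $\sum v\nu_v=0$. Now (\ref{rec}) reads
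\[
-\sum_{v<s}v\nu_v-\sum_{v\le s}v\nu_v\le g\nu_s,
\]
and summing over $s$ gives $2\sum v^2\nu_v\le g$. By the Cauchy--Schwarz inequality,
\[
2f(t)/r=t+\sum|t-v|\,\nu_v\le t+\sqrt{t^2+g/2}.
\]

If $t\ge g-1$, then $W$ has slope at least $2g-2$, so only finitely many of its degree-zero twists have a non-zero map to $K_C$. This gives $h^1(D)=0$. Finally, let $g=2$ and $t=1/2$. Then $f(-3/2)=0$, so $m(-1/2)=f(-1/2)$. As $W^*$ is a twist of $W$, Serre duality gives $m(1/2)=r/2$. Now (\ref{rec}) at $s=-1/2$ yields $f(-1/2)\le r/6$, whence $f(1/2)\le2r/3$.
\end{proof}

\section{Balanced bundles}
\label{sec:bal}

A rank-two vector bundle $G$ on $X$ is \emph{balanced} if its restriction to a general fibre is $\OO(k_1)\oplus\OO(k_2)$ with $k_2-k_1\in\{0,1\}$. Its \emph{type} is $(\Lambda,n)$, where $\det G=\OO_X(\Lambda)$ and $n=c_2(G)-\Lambda^2/4$. We only consider types of bundles that exist. The bundle $G(-D)$ has type $(\Lambda-2D,n)$. If $\Lambda\equiv(a-2)\xi+(2g-2+d)F$, then $k_1+k_2=a-2$ and the Euler characteristic of $G$ is
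\[
\chi(\Lambda,n)=ad/2-n.
\]
Let $u(\Lambda,n)$ be the least value of $h^0(G)$ among balanced bundles of type $(\Lambda,n)$. The aim of this section is to see how it depends on $n$. Its relevance comes from the following form of \cite[Lemma 3.2]{ACM}.

\begin{lem}\label{lem:ulrich}
If $u(K_X+H,\alpha b/2)=0$, then $X$ carries a special Ulrich bundle with respect to $H$.
\end{lem}

\begin{proof}
Let $G$ have this type and no sections. As $k_1\ge-1$, restriction to a general fibre shows that $h^2(G)=h^0(G^*(K_X))=0$. Since $\chi(G)=0$, the bundle $G$ has no cohomology, and neither has $G(-H)\cong G^*(K_X)$. Take $E=G(H)$.
\end{proof}

Given a type $(\Lambda,n)$, write $\Lambda=A+B$ with $A\cdot F=k_1$ and $B\cdot F=k_2$. We take $A$ \emph{sufficiently negative}, which means $A\cdot\xi\ll0$. In particular $H^0(A)=H^0(A-B)=0$, and $H^1(B)=0$ if $k_2\ge0$. Consider the extensions
\begin{equation}\label{ext}
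0\to\OO_X(A)\xrightarrow{\ \iota\ } G\to\II_Z(B)\to0,
\end{equation}
where $Z$ has length $\ell=n+(B-A)^2/4$. Since $(K_X+B-A)\cdot F<0$, we have $H^2(A-B)=0$ and an exact sequence
\[
0\to H^1(A-B)\to\Ext^1(\II_Z(B),\OO_X(A))\to H^0(\mathcal Ext^1(\II_Z(B),\OO_X(A)))\cong\mathbb C^\ell\to0.
\]
So the pairs $\tau=(Z,\kappa)$, with $\kappa$ an extension class, form a vector bundle $T_n$ over the Hilbert scheme of $\ell$ points. The variety $T_n$ is smooth and irreducible, and it carries a flat family of sheaves $G_\tau$ \cite{La}. For general $\tau$ the scheme $Z$ is reduced and all local components of $\kappa$ are non-zero, so $G_\tau$ is a balanced bundle of type $(\Lambda,n)$.

We shall need explicit extensions. Let $F_1,\dots,F_m$ be distinct fibres and let $\rho_i$ be a rational section of $\OO_X(A-B+F_i)|_{F_i}$ with simple poles. Define
\begin{equation}\label{rho}
G(\rho)=\bigl\{(s',s)\in\OO_X(A+\textstyle\sum F_i)\oplus\OO_X(B)\ :\ s'|_{F_i}=\rho_i\,s|_{F_i}\text{ for all }i\bigr\}.
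\end{equation}
This is the kernel of a surjection onto line bundles on the $F_i$, so it is locally free. The second projection presents it as an extension (\ref{ext}), with $Z$ the set of poles. The class $\kappa$ is linear in $\rho$, and its local components are the polar parts of $\rho$. If $\rho$ has no poles, $\kappa$ is its coboundary in $H^1(A-B)$.

\begin{lem}\label{lem:family}
For $A$ sufficiently negative, the following hold.
\begin{enumerate}
\item For every divisor $D$, the minimum of $h^0(G_\tau(-D))$ on $T_n$ is $u(\Lambda-2D,n)$.
\item For general $\tau$, the global sections of $G_\tau(-A)$ generate it along a general fibre.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be balanced of type $(\Lambda,n)$. If $A$ is negative enough, $\pi_*G(-A)$ is globally generated of rank at least two. A general section of $G(-A)$ then vanishes identically on no fibre and has no zero on a general fibre. It has finitely many zeros, so $G$ occurs in $T_n$. In particular, any two bundles of type $(\Lambda,n)$ lie in one irreducible family.

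Fix a general member $G_1$ of one of these families. Its scheme $Z$ meets each fibre at most once, so $R^1\pi_*G_1(-k_1C_0)=0$. Now take $A$ so negative that $G_1$ occurs in $T_n$ and $H^1(G_1(-A))=H^1(G_1(-A-F))=0$. By the first vanishing, the sections of $G_1(-A)$ extend to its deformations. Thus the general member of any irreducible family of type $(\Lambda,n)$ through $G_1$ occurs in $T_n$, and (1) follows by semicontinuity. The second vanishing persists for general $\tau$ and gives (2).
\end{proof}

From now on $A$ is chosen so that the lemma holds for the finitely many values of $n$ under discussion. The space $H^0(G_\tau)$ maps isomorphically onto
\[
U_\tau=\ker\bigl(\partial_\kappa:H^0(\II_Z(B))\to H^1(A)\bigr)\subset H^0(B).
\]
If $G_\tau$ is locally free, then $U_\tau=\iota\wedge H^0(G_\tau)$. Let $T_n^0$ be the open set on which $\dim U_\tau=u(\Lambda,n)$. For general $\tau$, replacing $\iota$ by a general section of $G_\tau(-A)$ gives another point of $T_n^0$.

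For $p\notin Z$, pulling back $\kappa$ to $\II_{Z\cup p}(B)$ defines a point $\tau+p\in T_{n+1}$. We have $G_{\tau+p}\subset G_\tau$, and $U_{\tau+p}$ consists of the elements of $U_\tau$ vanishing at $p$. So $(\Lambda,n+1)$ is again a type, and
\begin{equation}\label{drop}
u(\Lambda,n+1)\le(u(\Lambda,n)-1)_+.
\end{equation}
We call $(\Lambda,n)$ \emph{stationary} if
\[
u(\Lambda,n)>\chi(\Lambda,n)_+\qquad\text{and}\qquad u(\Lambda,n+1)=u(\Lambda,n)-1.
\]
In that case $k_2\ge0$, so $k_1\ge-1$ and $h^2(G_\tau)=0$. Thus the general $h^0$ and $h^1$ are both non-zero, and $h^1$ does not drop from $n$ to $n+1$.

\begin{lem}\label{lem:fixed}
Let $(\Lambda,n)$ be stationary.
\begin{enumerate}
\item For every $\tau\in T_n^0$, the linear system $|U_\tau|$ has a horizontal fixed curve.
\item If $u(\Lambda,n)\ge2$, a general section of a general $G_\tau$ vanishes on a curve.
\end{enumerate}
\end{lem}

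\begin{proof}
(1) Having a horizontal fixed curve is a closed condition on $T_n^0$, so we may take $\tau=(Z,\kappa)$ general. Suppose that there is no such curve. Since $Z$ is general and $H^0(\II_Z(B))\ne0$, we have $H^1(\II_Z(B))=0$. Hence $\coker\partial_\kappa=H^1(G_\tau)\ne0$, and we can choose a non-zero $\eta\in H^1(K_X-A)=H^1(A)^*$ that annihilates the image of $\partial_\kappa$.

Recall that if a linear map has maximal rank in a vector space of maps, then every map of that space sends its kernel into its image. Let $s\in U_\tau$ be general, with divisor $Y$. Applying this fact to the classes coming from $H^1(A-B)$ and using Serre duality, we get $s\eta=0$ in $H^1(K_X+B-A)$. As $H^0(K_X+B-A)=0$, the class $\eta$ is the coboundary of a unique section $\vartheta\in H^0(\OO_Y(K_X+B-A))$.

Let $p\in Y$ lie outside the base locus of $|U_\tau|$. By stationarity, $\tau+p\in T^0_{n+1}$. The same fact, applied to $\tau+p$ and to the classes coming from $\Ext^1(\II_p(B),\OO_X(A))$, shows that $s\eta=0$ already in $H^1(\II_p(K_X+B-A))$. The sequence
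\[
0\to\OO_X(K_X-A)\xrightarrow{\ s\ }\II_p(K_X+B-A)\to\II_{p/Y}(K_X+B-A)\to0
\]
and the uniqueness of $\vartheta$ give $\vartheta(p)=0$.

By Bertini's theorem, $Y$ is reduced and disjoint from the base locus over a dense open subset of $C$. Over that subset $\vartheta$ vanishes, and hence so does $\eta$. But $\pi_*\OO_X(K_X-A)=0$, so $H^1(K_X-A)$ is the space of sections of the locally free sheaf $R^1\pi_*\OO_X(K_X-A)$. Thus $\eta=0$, a contradiction.

(2) Suppose that $s_1\in H^0(G_\tau)$ has finitely many zeros, and let $s_2$ be linearly independent of it. Then $s_1\wedge s_2\neq0$, and every fixed curve of $\iota\wedge H^0(G_\tau)$ lies in the divisor of $s_1\wedge s_2$. By Lemma \ref{lem:family}(2), for general $\iota$ the section $\iota\wedge s_1$ vanishes on no horizontal component of this divisor. This contradicts (1).
\end{proof}

\begin{lem}\label{lem:twice}
Suppose that $(\Lambda,n-1)$ and $(\Lambda,n)$ are stationary and that $u(\Lambda,n)>k_2+1$. Then there is a horizontal curve $\Sigma$ with $u(\Lambda-2\Sigma,n)=u(\Lambda,n)$.
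\end{lem}

\begin{proof}
Let $\Sigma_\tau$ be the horizontal part of the fixed divisor of $|U_\tau|$. On a dense open subset of $T_n$ it varies in a flat family, and it is non-zero by Lemma \ref{lem:fixed}.

\medskip\noindent
{\em Step 1. For general $\tau=(Z,\kappa)$, the divisor $\Sigma_\tau$ depends only on $\pi_*Z$.}
Fix general fibres $F_1,\dots,F_m$, with $m\ge\ell$ so large that $H^1(A-B+\sum F_i)=0$. In (\ref{rho}), let $\rho_i$ have one pole for $i\le\ell$ and none for $i>\ell$. Each $\rho_i$ ranges over an irreducible variety. The resulting extensions are dense in the fibre of $T_n\to\mathrm{Sym}^\ell C$ determined by $F_1,\dots,F_\ell$.

Since $\dim U_\tau>h^0(\OO_{F_i}(B))$, some non-zero $s\in U_\tau$ vanishes on $F_i$. By (\ref{rho}), this $s$ stays in $U_\tau$ when $\rho_i$ alone varies. Then $\Sigma_\tau$ stays inside the divisor of $s$, so it does not move. This holds for each $i$.

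We therefore have $\Sigma_\tau=\Sigma(\pi_*Z)$, for a family of divisors over a dense open subset of $\mathrm{Sym}^\ell C$. By continuity, $\Sigma(\pi_*Z)$ is contained in the fixed divisor of $|U_\tau|$ for every $\tau\in T_n^0$ above that subset.

\medskip\noindent
{\em Step 2. This family is constant.}
Let $\tau'=(Z',\kappa')\in T_{n-1}$ and $p\in X$ be general. Then $\tau'+p\in T_n^0$, because $(\Lambda,n-1)$ is stationary.

Imposing $p$ does not enlarge the horizontal fixed divisor of $|U_{\tau'}|$. Indeed, a new fixed curve lies in the fibre through $p$ of the rational map defined by $|U_{\tau'}|$. The image of this map is then a curve, of degree at least $\dim U_{\tau'}-1>B\cdot F$. A general fibre of the map must therefore have degree zero on $F$.

So $\Sigma(\pi_*Z'+\pi(p))\le\Sigma_{\tau'}$, and the left side is independent of $p$. By symmetry in the $\ell$ points, the family is constant.

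\medskip\noindent
{\em Step 3.}
Let $\Sigma$ be a component of this constant divisor. It is a fixed curve of $|U_\tau|$ for all $\tau\in T_n^0$. Hence, for general $\tau$, every $s\in H^0(G_\tau)$ satisfies $(\iota\wedge s)|_\Sigma=0$ for general $\iota\in H^0(G_\tau(-A))$. By Lemma \ref{lem:family}(2), $s$ vanishes on $\Sigma$. We conclude by Lemma \ref{lem:family}(1).
\end{proof}

\section{Rank-two Ulrich bundles}
\label{sec:rank2}

We now prove the existence results, beginning with the cases in which there is no $h^1$ to remove. Write
\[
K_X+H=D_1+D_2,\qquad D_i\equiv(r_i-1)\xi+(g-1+t_i)F,\qquad r_2-r_1\in\{0,1\}.
\]
Then $r_1+r_2=\alpha$ and $t_1+t_2=b$. The bundle $G_0=\OO_X(D_1)\oplus\OO_X(D_2)$ is balanced of type $(K_X+H,\alpha b/2-j_0)$, where
\[
j_0=\chi(G_0)=r_1t_1+r_2t_2.
\]
We may add the pull-back of any divisor on $C$ to $D_1$ and subtract it from $D_2$. When $e<0$ we use this to arrange $|t_1-t_2|\le1$. Since $2t_i\in\mathbb Z$ and $b\ge1/2$, this gives $t_i\ge0$.

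\begin{prop}\label{prop:easy}
If $e\ge0$ or $g\le1$, then $X$ carries a special Ulrich bundle with respect to every very ample divisor $H$.
\end{prop}

\begin{proof}
It suffices to choose the $D_i$ with $H^1(D_i)=0$. Indeed, then $h^0(G_0)=j_0$, and $j_0$ applications of (\ref{drop}) give the hypothesis of Lemma \ref{lem:ulrich}.

If $e\ge0$, then $\pi_*\OO_X(D_i)$ is filtered by line bundles of degrees $D_i\cdot C_0+ke$, with $0\le k<r_i$. Choose $D_1$ general with $D_1\cdot C_0=g-1$. Then $D_2\cdot C_0=g-1+e+H\cdot C_0$. Each of these line bundles is general of degree at least $g-1$, hence non-special. If $e<0$, then $g=1$, and Proposition \ref{prop:line} applies because $t_i\ge0$.
\end{proof}

For $e<0$ we argue by contradiction, using the following quantities. For $0\le j\le j_0$ and a divisor $D$, put
\[
u_j(D)=u(K_X+H-2D,\ \alpha b/2-j).
\]
Suppose that there is no special Ulrich bundle, so that $u_0(0)>0$, and define
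\[
w_j=\max\{\,u_j(D)+\tfrac12D\cdot F\ :\ D\ge0,\ u_j(D)>0\,\}.
\]
By (\ref{drop}) we have $w_{j+1}\ge w_j+1$, and so $w_j\ge j+1$. Let $D\equiv x\xi+yF$ compute $w_j$. Then $0\le x\le r_2-1$ and $y\ge0$, so for $j\le i\le j_0$
\begin{equation}\label{special}
u_i(D)\ge i+1-x/2>i-bx\ge\chi(K_X+H-2D,\ \alpha b/2-i).
\end{equation}
Consequently, for $j<i\le j_0$,
\begin{equation}\label{alt}
u_i(D)\ge u_{i-1}(D)+2\quad\text{or}\quad(K_X+H-2D,\ \alpha b/2-i)\text{ is stationary}.
\end{equation}

\begin{prop}\label{prop:explicit}
If $b(3b-4)\ge2g$ or $b>g-1$, then $X$ carries a special Ulrich bundle with respect to $H$.
\end{prop}

\begin{proof}
We may assume $e<0$ and $g\ge2$. The second hypothesis then implies the first, except when $g=2$ and $b=3/2$. Suppose that there is no special Ulrich bundle.

Let $r_2-1\le j\le j_0-2$ and let $D$ compute $w_j$. By (\ref{special}), $u_{j+1}(D)>r_2-x$. If the types in (\ref{alt}) for $i=j+1$ and $i=j+2$ are both stationary, Lemma \ref{lem:twice} gives a horizontal curve $\Sigma$ with $u_{j+1}(D+\Sigma)=u_{j+1}(D)$. In every case, therefore, $w_{j+1}\ge w_j+3/2$ or $w_{j+2}\ge w_j+3$. Iterating from $j=r_2-1$ until we reach $j_0-1$ or $j_0$, we obtain
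\begin{equation}\label{lower}
w_{j_0}\ge j_0+1+\tfrac12(j_0-r_2).
\end{equation}
This also holds, trivially, if $j_0\le r_2$.

Now let $D$ compute $w_{j_0}$, and choose $D_1$ general. Proposition \ref{prop:line} gives
\[
u_{j_0}(D)\le h^0(G_0(-D))\le\sum(r_i-x)\,\psi(t_i-y).
\]
The function $\psi$ is increasing and $\psi(t_1)+\psi(t_2)\ge b\ge1/2$, so
\begin{equation}\label{upper}
w_{j_0}\le r_1\psi(t_1)+r_2\psi(t_2).
\end{equation}
Put $\sigma_i=\sqrt{t_i^2+g/2}$. Then (\ref{lower}) and (\ref{upper}) give
\begin{equation}\label{clash}
r_1(\sigma_1+\sigma_2-2b+1)+(r_2-r_1)(\sigma_2-2t_2+1)\ge2.
\end{equation}
If $b(3b-4)\ge2g$, then $\sigma_1+\sigma_2\le\sqrt{b^2+1+2g}\le2b-1$. Also $\sigma_2<2t_2+1$, because
\[
(3t_2+1)(t_2+1)\ge(3b-1)(b+1)/4>g/2.
\]
This contradicts (\ref{clash}).

If $g=2$ and $b=3/2$, then $\{t_1,t_2\}=\{1/2,1\}$. By Proposition \ref{prop:line}, the proof of (\ref{upper}) remains valid with $\psi(1/2)$ replaced by $2/3$ and $\psi(1)$ by $1$. Hence $w_{j_0}\le j_0+r_2/6$. But $j_0\ge3r_2/2-1$, so (\ref{lower}) gives $w_{j_0}>j_0+r_2/4$, again a contradiction.
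\end{proof}

To treat small values of $b$ we need a starting bundle with fewer sections than $G_0$. Assume $e<0$ and $g\ge2$. By the Narasimhan--Seshadri theorem \cite{NS},
\[
X=(\widetilde C\times\PP^1)/\Gamma,
\]
where $\Gamma\subset PU(2)$ has no fixed point on $\PP^1$ and $\widetilde C\to C$ is a connected unramified Galois cover with group $\Gamma$, usually infinite. We call the curves $\widetilde C\times\{z\}$ \emph{leaves}. The Fubini--Study form $\omega$ of area one descends to $X$ and represents $\xi$. All but countably many $z\in\PP^1$ have trivial stabilizer.

Fix a metric on $C$. For a hermitian holomorphic bundle $G$ on $X$, let $\HH(G)$ be the Hilbert space of square-integrable sections of its pull-back to $\widetilde C\times\PP^1$ that are holomorphic on almost every leaf. It is a module over the finite von Neumann algebra $\mathcal M=L^\infty(\PP^1)\rtimes\Gamma$, of finite dimension
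\[
\dim\HH(G)=\int_X\mathcal B,
\]
where $\mathcal B$ is the trace of the Bergman kernel of the leaves on the diagonal. We use Connes' Riemann--Roch theorem for measured foliations (\cite{Co}, see also \cite{MS}). Here it says that, for a divisor $D$ and a $\Gamma$-invariant measurable set $\Omega\subset\PP^1$ of area $|\Omega|$,
\begin{equation}\label{RR}
\dim 1_\Omega\HH(D)-\dim1_\Omega\HH(\pi^*K_C-D)=|\Omega|\,(D\cdot\xi-g+1).
\end{equation}
If $D\cdot\xi<0$, then $\OO_X(D)$ has a metric of uniformly negative curvature along the complete leaves, so $\HH(D)=0$ by the Bochner formula.

\begin{lem}\label{lem:L2}
Assume $e<0$ and $g\ge2$, and fix $d\in\frac12\mathbb Z$ and $\varepsilon>0$. There is a constant $c$ such that, for every divisor $\Lambda\equiv(a-2)\xi+(2g-2+d)F$ with $a\ge1$, some type $(\Lambda,n)$ satisfies
\[
|n|\le c\qquad\text{and}\qquad u(\Lambda,n)\le a\,(d_+/2+\varepsilon)+c.
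\]
\end{lem}

\begin{proof}
{\em Step 1. If $P_j\to\OO_C$ in $\Pic^0(C)$ and $G_j=G\otimes T_{X/C}^{\,j}\otimes\pi^*P_j$, then}
\[
\limsup_{j\to\infty}\ h^0(G_j)/2j\le\dim\HH(G).
\]
We use Berman's rescaling argument \cite{Be}, in the direction of the fibres only. Give $T_{X/C}$ the Fubini--Study metric and $P_j$ a flat one. Then $h^0(G_j)=\int_X\mathcal B_j$, where
\[
\mathcal B_j(p)=\sum_k\ \sup_{\|s\|=1}|\langle s(p),e_k\rangle|^2
\]
for an orthonormal basis $(e_k)$ at $p$. The function $\mathcal B$ has the same description on a leaf. The mean value inequality on polydiscs of radii comparable to $1$ and $j^{-1/2}$ shows that $\mathcal B_j/2j$ is uniformly bounded. By Fatou's lemma, it suffices to prove $\limsup\mathcal B_j(p)/2j\le\mathcal B(p)$ when $p$ lies on a leaf $\widetilde C\times\{z\}$ with trivial stabilizer.

Let $\zeta$ be a standard affine coordinate centred at $z$, so that $|\partial_\zeta^{\,j}|^2=(1+|\zeta|^2)^{-2j}$. Given sections $s_j=f_j\,\partial_\zeta^{\,j}$ of norm one, consider $(2j)^{-1/2}f_j(\,\cdot\,,\zeta/\sqrt{2j})$ on $\widetilde C\times\mathbb C$. Each compact subset of $\widetilde C\times\mathbb C$ embeds in $X$ under this rescaling once $j$ is large, and the rescaled bundles $G\otimes\pi^*P_j$ converge to the pull-back of $G$ from the leaf. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic section $f$. It has norm at most one for the Gaussian probability measure on $\mathbb C$. By the mean value inequality in $\zeta$, the section $f(\,\cdot\,,0)$ has norm at most one on the leaf. Taking the $s_j$ extremal proves the required inequality.

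\medskip\noindent
{\em Step 2. A bilinear form with small kernel.}
Let $\Lambda_0$ be a divisor with $\Lambda_0\cdot\xi=2g-2+d$. Write $\Lambda_0=A+B$ with $(B-A)\cdot F\in\{0,1\}$, $A\cdot\xi<0$ and $B\cdot\xi>2g-2$. Put $\mathcal U=\HH(B)$ and $\mathcal V=\HH(\pi^*K_C-A)$. By (\ref{RR}),
\begin{equation}\label{index}
\dim1_\Omega\,\mathcal U-\dim1_\Omega\mathcal V=d\,|\Omega|.
\end{equation}
Fix infinitely many distinct fibres $F_i$, with preimages $\widetilde F_i$ in $\widetilde C\times\PP^1$. Let $\phi=(\phi_i)$ be a sequence of measurable sections of $\OO_X(A-B+F_i)|_{F_i}\cong\OO_X(A-B-\pi^*K_C)|_{F_i}$ with $\|\phi\|=\sum\sup|\phi_i|<\infty$. The form
\[
\langle s,\eta\rangle_\phi=\sum_i\int_{\widetilde F_i}\phi_i\,s\,\eta\ \omega\qquad(s\in\mathcal U,\ \eta\in\mathcal V)
\]
defines an $\mathcal M$-linear operator $R_\phi:\mathcal U\to\mathcal V^*$. By the mean value inequality, its norm is $O(\|\phi\|)$. We claim that $\dim\ker R_\phi\le d_+$ for some $\phi$ with all $\phi_i$ continuous.

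Let $\Pi_\phi$ be the projection onto $\ker R_\phi$, so that $\dim\ker R_\phi=\tr\Pi_\phi$ for the finite trace on $\mathrm{End}_{\mathcal M}\,\mathcal U$. Let $E_\delta$ be the spectral projection of $|R_\phi|$ for $(\delta,\infty)$. Then $\|E_\delta\Pi_{\phi'}\|\le\|R_\phi-R_{\phi'}\|/\delta$, and $E_\delta$ increases to $1-\Pi_\phi$ as $\delta\to0$. Hence $\tr((1-\Pi_\phi)\Pi_{\phi'})\to0$ as $\phi'\to\phi$. Now
\[
0\le\tr\bigl((\Pi_{\phi'}-\Pi_\phi)^2\bigr)=\tr\Pi_\phi-\tr\Pi_{\phi'}+2\tr\bigl((1-\Pi_\phi)\Pi_{\phi'}\bigr).
\]
So $\tr\Pi_\phi$ is upper semicontinuous in $\phi$, and $\Pi_\phi$ is strongly continuous wherever its trace is continuous. By Baire's theorem, the restriction of $\tr\Pi_\phi$ to the Banach space of sequences of continuous sections has a point of continuity. Fix such a point $\phi$.

Let $s\in\ker R_\phi$, and let $\eta\in\mathcal V$ satisfy $\langle\mathcal U,\eta\rangle_\phi=0$. For continuous $\phi'$ and $t\ne0$ we have $\langle\Pi_{\phi+t\phi'}s,\eta\rangle_{\phi'}=0$. Letting $t\to0$ gives $\langle s,\eta\rangle_{\phi'}=0$. Here $s$ may be multiplied by any bounded function of $z$, and $\phi'_i$ may run through a countable dense set. It follows that, on almost every leaf, the sum of $\phi'_is\eta$ over the points of $\widetilde F_i$ vanishes for all continuous $\phi'_i$. On almost every leaf the values of $s\eta$ at these points are absolutely summable, and the points have distinct images in $F_i$. So $s\eta$ vanishes at each of them.

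The fibres $F_i$ accumulate, so on almost every leaf either $s$ or $\eta$ is identically zero. Let $\Omega$ be the smallest set, up to null sets, that supports $\ker R_\phi$. It is $\Gamma$-invariant, and we have shown that $R_\phi:1_\Omega\,\mathcal U\to(1_\Omega\mathcal V)^*$ has dense image. By (\ref{index}), $\dim\ker R_\phi=d\,|\Omega|\le d_+$.

\medskip\noindent
{\em Step 3. There is a balanced bundle $G$ of determinant $\Lambda_0$ with $\dim\HH(G)\le d_++\varepsilon$.}
Choose $\delta>0$ such that $\dim\ker R_{\phi'}\le d_++\varepsilon/2$ for all measurable $\phi'$ with $\|\phi'-\phi\|<\delta$. Choose $m$ with $\sum_{i>m}\sup|\phi_i|<\delta/2$. For $i\le m$, take a finite union $S_i\subset F_i$ of small disjoint closed discs whose complement has area less than $\varepsilon/2m$. In a trivialization, $\phi_i$ is nearly constant on each disc. So Runge's theorem gives a rational section $\rho_i$ with $|\rho_i-\phi_i|<\delta/2m$ on $S_i$, and after a small perturbation its poles are simple. For $i\le m$ put $\phi'_i=\rho_i$ on $S_i$ and $\phi'_i=\phi_i$ elsewhere. For $i>m$ put $\phi'_i=0$.

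Let $G=G(\rho)$, as in (\ref{rho}). The elements $(s',s)\in\HH(G)$ for which $s$ vanishes almost everywhere above $\bigcup_{i\le m}(F_i\setminus S_i)$ form a submodule of codimension at most $\varepsilon/2$. They satisfy $s'=\phi'_is$ almost everywhere on $\widetilde F_i$ for $i\le m$.

For $\eta\in\mathcal V$, the product $s'\eta$ is, on almost every leaf, an integrable meromorphic $1$-form with absolutely summable residues. The leaf is complete, so Stokes' theorem with cut-off functions of bounded gradient shows that the residues sum to zero. Hence $R_{\phi'}s=0$ for the elements of our submodule. Finally, $s$ determines $s'$ because $\HH(A)=0$. Thus $\dim\HH(G)\le d_++\varepsilon$.

\medskip\noindent
{\em Step 4.}
Suppose the lemma fails, and choose a counterexample $\Lambda$ for each $c=1,2,\dots$. Then $a\to\infty$, since for bounded $a$ a bounded family of split bundles suffices. We have $T_{X/C}\equiv2\xi$, and $\Pic^0(C)$ is compact. Along a subsequence, therefore,
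\[
\OO_X(\Lambda)=\OO_X(\Lambda_0)\otimes T_{X/C}^{\,2j}\otimes\pi^*P_j^{2},
\]
with $\Lambda_0$ fixed, $P_j\to\OO_C$ and $a=4j+O(1)$. Take $G$ from Step 3. The bundles $G_j$ have determinant $\Lambda$ and constant $n$. By Step 1, $h^0(G_j)\le a(d_+/2+\varepsilon)$ for large $j$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $X$ be a geometrically ruled surface of invariant $e$ over a smooth curve of genus $g$. There is a constant $c(X)$ with the following property. Let $H\equiv\alpha C_0+\beta F$ be very ample and put $b=\beta-\alpha e/2$. Then $X$ carries a special rank-two Ulrich bundle with respect to $H$ in each of the following cases:
\begin{enumerate}
\item $e\ge0$;
\item $b>g-1$, in particular if $h^1(\OO_X(H))=0$;
\item $b(3b-4)\ge2g$;
\item $H^2\ge c(X)$.
\end{enumerate}
In particular, at most finitely many numerical classes of polarizations on $X$ are left out.
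\end{thm}

\begin{proof}
Since $\chi(\OO_X(H))=(\alpha+1)(b-g+1)$, cases (1)--(3) follow from Propositions \ref{prop:easy} and \ref{prop:explicit}. For (4) we may assume $e<0$ and $g\ge2$. By (2), only finitely many values of $b$ remain. We fix one, let $\alpha$ be large, and suppose that there is no special Ulrich bundle. Note that $j_0\ge\alpha b/2-1/2\ge\alpha/8+g$.

\medskip\noindent
{\em Step 1. If $j\le\alpha/8+g$ and $D\equiv x\xi+yF$ satisfies $x,y\ge0$ and $u_j(D)>0$, then $y=0$. Moreover, $w_j\le j+\alpha/20$.}

The bundle $G_0(-D)$ has a section, so $\alpha-2x\ge1$ and $y\le g+b$. Thus $d=b-2y$ takes finitely many values. Apply Lemma \ref{lem:L2} to these values with $\varepsilon=1/40$, and then use (\ref{drop}). For large $\alpha$ we get
\[
u_j(D)\le\tfrac12(\alpha-2x)(b-2y)_+-\tfrac12\alpha b+j+\alpha/20.
\]
If $y>0$, then $y\ge1/2$ and $(b-2y)_+\le b-1/2$. The right side is then at most $-\alpha/4+\alpha/8+g+\alpha/20$, which is negative. So $y=0$ and $u_j(D)\le j-bx+\alpha/20$. As $b\ge1/2$, the bound on $w_j$ follows.

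\medskip\noindent
{\em Step 2. If $j+1\le\alpha/8$, then $w_{j+1}\ge w_j+3/2$.}

Let $D$ compute $w_j$. By (\ref{alt}) we may assume that $(\Lambda,n)=(K_X+H-2D,\ \alpha b/2-j-1)$ is stationary. Let $N$ be the divisorial part of the zero scheme of a general section of a general $G_\tau$, with $\tau\in T_n$. By Lemma \ref{lem:fixed}(2), $N\ne0$.

We first show that $N\cdot\xi=0$. A rational map from a smooth variety to an abelian variety is a morphism, and it is constant on rational curves. Hence the class of $N$ does not depend on the section, and it defines a morphism $\mu:T_n\to\Pic(X)$. For the same reason, $\mu(Z,\kappa)$ depends only on the linear equivalence class of $\pi_*Z$. By semicontinuity, $h^0(G_\tau(-\mu(\tau)))>0$ for every $\tau$.

Fix one of the divisors $N$. By Jacobi inversion, we can add $g$ points to any $\tau'\in T_{n-g}$ so as to obtain $\tau\in T_n$ with $\mu(\tau)=[N]$. Since $G_\tau\subset G_{\tau'}$, Lemma \ref{lem:family}(1) gives $u_{j+1+g}(D+N)>0$. By Step 1, $N\cdot\xi=0$.

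Thus $\omega$ vanishes on $N$, and each component of $N$ is the image of a leaf $\widetilde C\times\{z\}$ with $z$ in a finite $\Gamma$-orbit. If $N$ does not move with $\tau$ and the section, then $u_{j+1}(D+N)=u_{j+1}(D)$. As $N\cdot F\ge1$, this gives $w_{j+1}\ge w_j+3/2$.

If $N$ moves, there are infinitely many finite orbits. Then $\Gamma$ is finite, because a subgroup of finite index fixes three points. A general $N$ contains a fibre $\Phi$ of $X\to\PP^1/\Gamma\cong\PP^1$. As $\Phi$ varies in this pencil, the subspaces $H^0(G_\tau(-\Phi))$ cover a dense subset of $H^0(G_\tau)$, so they have codimension at most one. Hence $u_{j+1}(D+\Phi)\ge u_j(D)$. Since $\Gamma$ has no fixed point, it is not cyclic, and $\Phi\cdot F=|\Gamma|\ge4$. So $w_{j+1}\ge w_j+2$.

\medskip\noindent
{\em Step 3.}
For $j=\lfloor\alpha/8\rfloor$, Step 2 gives $w_j\ge1+3j/2>j+\alpha/16$. This contradicts Step 1.
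\end{proof}

\begin{rmk}\label{rmk:open}
A general twist of a semistable bundle of rank at most two with $\chi\ge0$ has no $H^1$ \cite[Proposition 1.6.2]{Ra}, so the proof of Proposition \ref{prop:easy} also covers $\alpha\le4$. We have not proved existence for every polarization on every geometrically ruled surface. An exception would have to satisfy all of
\[
e<0,\quad g\ge2,\quad\alpha\ge5,\quad b\le g-1,\quad b(3b-4)<2g,\quad H^2<c(X).
\]
We know of no exception. The constant $c(X)$ given by the proof is not effective.
\end{rmk}

\begin{rmk}
Only the ampleness of $H$ was used. The bundles exist, with the same vanishing, for every ample divisor that satisfies one of the numerical conditions of Theorem \ref{thm:main}.
\end{rmk}

For $e>0$, Ulrich line bundles exist exactly when $\alpha=1$ \cite[Theorem 2.1]{ACM}. A rank-two Ulrich bundle that is not stable contains an Ulrich line bundle \cite[Theorem 2.9]{CH}. Together with Theorem \ref{thm:main} and \cite{ES}, this settles the question of the minimal rank on the surfaces considered in \cite{ACM}.

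\begin{cor}
Let $X$ be a geometrically ruled surface with $e>0$, embedded by any very ample divisor $H\equiv\alpha C_0+\beta F$. Then the Cayley--Chow form of $X$ is a linear pfaffian. The least rank of an Ulrich bundle is one if $\alpha=1$. It is two if $\alpha\ge2$, and it is then attained by a stable special Ulrich bundle.
\end{cor}

\end{document}
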